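# A short proof of the classification of cone-flat connections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tseng and Zhou proved that cone-flat connections for a symplectic form $\zeta$ are classified by homomorphisms from an extension of the fundamental group. We give a short, self-contained proof, valid for every closed two-form and every Lie group. If $d\alpha=\zeta$, a cone-flat pair $(A,B)$ gives a flat connection $A+\alpha B$. Applied on a square, this observation defines the monodromy. Applied on a ball, it expresses the bundle and the connection explicitly in terms of the monodromy. The proof uses neither the Ambrose–Singer theorem nor Darboux's theorem, and it has no case distinction on the periods of $\zeta$.

## 1. Introduction

Let $M$ be a connected smooth manifold with base point $a$, and let $\zeta$ be a closed two-form on $M$. Let $G$ be a Lie group with Lie algebra $\mathfrak g$. A *cone-flat $G$-bundle* $(P,A,B)$ consists of a principal $G$-bundle $P\to M$, a connection $A$, and a section $B$ of the adjoint bundle, such that
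$$F_A+\zeta B=0,\qquad d_AB=0 .$$
We regard $B$ as a function $P\to\mathfrak g$ with $B(ug)=\mathrm{Ad}_{g^{-1}}B(u)$. Put
$$H=\Big\{\int_{S^2}f^*\zeta \;:\; f\colon S^2\to M\text{ smooth}\Big\}\subset\mathbb R,$$
and let $\overline H$ be the closure of this group.

**Theorem.** *There is a central extension of Lie groups*
$$1\to\mathbb R/\overline H\to\Gamma\to\pi_1(M,a)\to1,$$
*depending only on $(M,a,\zeta)$, with the following property. For every Lie group $G$, monodromy gives a bijection*
$$\left\{\begin{matrix}\text{isomorphism classes of}\\ \text{cone-flat $G$-bundles over $M$}\end{matrix}\right\}\longrightarrow\left\{\begin{matrix}\text{conjugacy classes of continuous}\\ \text{homomorphisms }\Gamma\to G\end{matrix}\right\}.$$

For non-degenerate $\zeta$ this is the main theorem of Tseng and Zhou [TZ3, Theorems 1.1 and 4.1]. Section 4 checks that the group and the bijection are the same as theirs.

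Continuity is implicit in [TZ3], where the homomorphisms are differentiated. It cannot be dropped. For $M=\mathbb R^2$ and $G=\mathbb R$ we have $\Gamma=\mathbb R$, and only the linear maps $\mathbb R\to\mathbb R$ arise.

### Earlier proofs

Atiyah and Bott [AB, Theorem 6.7] proved the case of a closed surface with its area form and a compact structure group. Morrison [M] reproved it using Kobayashi's description of connections by the path group [K] and the Ambrose–Singer theorem.

Tseng and Zhou extended Morrison's method to all dimensions. Their preprint [TZ2] states the result for closed two-forms, and [TZ3] treats non-degenerate ones. The recent paper [DTZ, §4.4] applies the theorem by citation. I know of no other written proof in this generality.

### What is new

The contribution is the proof, not the statement. Its centre is Lemma 3: a cone-flat bundle has monodromy $\rho$ if and only if it has local sections in which the transition functions, $A$ and $B$ are given by explicit formulas in $\rho$. These formulas give existence and uniqueness together, for discrete and dense $H$ alike. Section 5 compares the two proofs step by step.

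Two ingredients are known, and both are developed from scratch below.

* Pairs (path, real number), taken modulo area, are standard in prequantization. See Crainic [C, §1.2], and Iglesias-Zemmour [I] for related groupoids.
* Adding a primitive of $\zeta$ times $B$ makes $A$ flat. Tseng and Zhou observed this on the prequantum circle bundle [TZ1, Corollary 3.9]. The same paper gives the resulting local gauge in the symplectic case. Their classification proof does not use these facts.

We use the Poincaré lemma, Stokes' theorem, smooth approximation, and the basics of Lie groups and principal bundles. The only fact needed about curvature is the following form of the Frobenius theorem.

> **(F)** A flat connection on a principal bundle over $\mathbb R^n$ has a smooth horizontal section through every point of the bundle.

Indeed, the horizontal distribution is integrable, and each leaf is a covering of the simply connected base.

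## 2. The group $\Gamma$

A *path* is a smooth map $[0,1]\to M$ that is constant near each endpoint. The product $\gamma'\gamma$ means first $\gamma$, then $\gamma'$.

A *homotopy* from $\gamma_0$ to $\gamma_1$ is a smooth map $h\colon[0,1]^2\to M$ such that $h(s,r)=\gamma_0(s)$ for $r$ near $0$, $h(s,r)=\gamma_1(s)$ for $r$ near $1$, and $h$ is constant near each of the sides $s=0$ and $s=1$. Its signed *area* is $\operatorname{ar}(h)=\int h^*\zeta$, with orientation $ds\wedge dr$.

Consider pairs $(\gamma,t)$, where $\gamma$ is a path from $x$ to $y$ and $t\in\mathbb R$. Identify
$$(\gamma_0,t)\sim(\gamma_1,\,t+\operatorname{ar}(h))\qquad\text{for every homotopy $h$ from $\gamma_0$ to $\gamma_1$.}\tag{1}$$
Call the class $[\gamma,t]$ an *arrow* from $x$ to $y$, and compose arrows by
$$[\gamma',t']\,[\gamma,t]=[\gamma'\gamma,\,t'+t].$$
Areas add when homotopies are concatenated in either direction, and change sign when a homotopy is reversed. The usual homotopies that reparametrize a path or cancel $\gamma^{-1}\gamma$ factor through an interval, so they have area zero. Hence the arrows form a groupoid. We put no topology on it.

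Write $z^t=[\text{constant path},t]$, at any point of $M$. Then $z^tp=pz^t$ for every arrow $p$.

Let $\widehat\Gamma$ be the group of arrows from $a$ to $a$. Forgetting $t$ maps $\widehat\Gamma$ onto $\pi_1(M,a)$, with kernel $\{z^t\}$. By (1), $z^t=1$ exactly when $t$ is the area of a homotopy from the constant loop to itself, that is, when $t\in H$. Therefore
$$\Gamma:=\widehat\Gamma\big/\{z^t:t\in\overline H\}$$
is a central extension of $\pi_1(M,a)$ by $\mathbb R/\overline H$. We make it a Lie group by declaring $\mathbb R/\overline H$ to be its identity component.

A continuous homomorphism $\Gamma\to G$ is the same thing as a homomorphism $\rho\colon\widehat\Gamma\to G$ such that
$$\rho(z^t)=\exp(t\xi)\quad\text{for some }\xi\in\mathfrak g\text{ and all }t\in\mathbb R.\tag{2}$$
Indeed, (2) says that $t\mapsto\rho(z^t)$ is continuous. Its kernel is then closed and contains $H$, so it contains $\overline H$. From now on we work with homomorphisms satisfying (2). Note that $\rho$ determines $\xi$.

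## 3. Proof of the theorem

### 3.1. Monodromy

Let $(P,A,B)$ be cone-flat, and let $\tau_\gamma$ be the parallel transport of $A$ along $\gamma$. For $u$ in the fibre over $\gamma(0)$, put
$$(\gamma,t)\cdot u=\tau_\gamma(u)\exp\big(tB(u)\big).$$
The map $\tau_\gamma$ commutes with $G$, and it preserves $B$ because $d_AB=0$. Also $\mathrm{Ad}_{\exp tb}\,b=b$ for $b\in\mathfrak g$. So for composable pairs $p,p'$ and $g\in G$,
$$B(p\cdot u)=B(u),\qquad p\cdot(ug)=(p\cdot u)g,\qquad (p'p)\cdot u=p'\cdot(p\cdot u).\tag{3}$$

**Lemma 1.** *Suppose $\zeta=d\alpha$. Then $A+\alpha B$ is a flat connection, and its parallel transport along $\gamma$ is the action of $(\gamma,-\int_\gamma\alpha)$.*

*Proof.* Since $[\alpha B,\alpha B]=0$,
$$F_{A+\alpha B}=F_A+d_A(\alpha B)=F_A+\zeta B-\alpha\wedge d_AB=0 .$$
Let $u(s)$ be an $A$-horizontal lift of $\gamma$, and let $b$ be the constant $B(u(s))$. Put
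$$v(s)=u(s)\exp\Big(-\Big(\int_0^s\gamma^*\alpha\Big)b\Big).$$
Then $A(\dot v)=-\alpha(\dot\gamma)\,b$ and $B(v)=b$. So $v$ is horizontal for $A+\alpha B$. ∎

We now return to an arbitrary closed $\zeta$.

**Lemma 2.** *The action of $(\gamma,t)$ depends only on the arrow $[\gamma,t]$.*

*Proof.* Let $h$ be a homotopy from $\gamma_0$ to $\gamma_1$. Extend it to $\mathbb R^2$ by composing with the nearest-point projection onto the square. The extension is smooth by our boundary conditions.

The pullback $h^*(P,A,B)$ is cone-flat for $h^*\zeta$, and $h^*\zeta=d\alpha$ for some one-form $\alpha$ on $\mathbb R^2$. By (F), the flat connection of Lemma 1 has trivial transport around the boundary of the square. The map $h$ takes this boundary to $\gamma_1^{-1}\gamma_0$, and the integral of $\alpha$ around it is $\operatorname{ar}(h)$ by Stokes' theorem. So Lemma 1 gives
$$\tau_{\gamma_1}^{-1}\tau_{\gamma_0}(u)\,\exp\big(-\operatorname{ar}(h)B(u)\big)=u .$$
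Hence $(\gamma_0,t)\cdot u=(\gamma_1,t+\operatorname{ar}(h))\cdot u$. ∎

A *pointed* cone-flat bundle is one with a chosen point $u$ over $a$. Its *monodromy* $\rho\colon\widehat\Gamma\to G$ is defined by
$$c\cdot u=u\,\rho(c).$$
By (3), $\rho$ is a homomorphism. It satisfies (2) with $\xi=B(u)$, and it is unchanged by pointed isomorphisms. Replacing $u$ by $ug$ replaces $\rho$ by $g^{-1}\rho g$.

It therefore suffices to prove the following.

> *Every $\rho$ satisfying (2) is the monodromy of exactly one pointed cone-flat bundle, up to isomorphism.*

### 3.2. A normal form

We first make some choices that involve only $M$ and $\zeta$. Cover $M$ by open sets $U_i\cong\mathbb R^n$, with $a\in U_0$. On each $U_i$ choose $\alpha_i$ with $d\alpha_i=\zeta$. For $x,y\in U_i$ put
$$e_i(y,x)=\Big[\delta,\,-\int_\delta\alpha_i\Big],\qquad\text{$\delta$ a path in $U_i$ from $x$ to $y$.}$$
Two such paths $\delta_0,\delta_1$ are joined by a homotopy in $U_i$, whose area is $\int_{\delta_0}\alpha_i-\int_{\delta_1}\alpha_i$. So by (1) the arrow $e_i(y,x)$ does not depend on $\delta$. In particular $e_i(w,y)\,e_i(y,x)=e_i(w,x)$.

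For each $i$ choose an arrow from $a$ to some point $x_i\in U_i$, taking the identity arrow when $i=0$. Following it by $e_i(x,x_i)$ gives an arrow $q_i(x)$ from $a$ to $x$, for each $x\in U_i$. These arrows satisfy
$$q_i(y)=e_i(y,x)\,q_i(x),\qquad q_0(a)=1.\tag{4}$$
For $x\in U_i\cap U_j$ put
$$c_{ij}(x)=q_i(x)^{-1}q_j(x)\in\widehat\Gamma .$$

**Lemma 3.** *Let $\rho$ and $\xi$ satisfy (2). A pointed cone-flat bundle $(P,A,B,u)$ has monodromy $\rho$ if and only if it has smooth sections $\sigma_i\colon U_i\to P$ with*
$$\boxed{\;\sigma_j=\sigma_i\,\rho(c_{ij}),\qquad \sigma_i^*A=-\alpha_i\,\xi,\qquad \sigma_i^*B=\xi,\qquad \sigma_0(a)=u.\;}\tag{5}$$

*Proof.* By Lemma 1 and (F), a section $\sigma_i$ over $U_i$ is smooth and horizontal for $A+\alpha_iB$ if and only if
$$\sigma_i(y)=e_i(y,x)\cdot\sigma_i(x)\qquad\text{for all }x,y\in U_i.\tag{6}$$

Suppose the monodromy is $\rho$, and put $\sigma_i(x)=q_i(x)\cdot u$. The first, third and fourth equations of (5) follow from (3) and (4). Moreover (4) gives (6). So $\sigma_i$ is smooth and $\sigma_i^*(A+\alpha_iB)=0$, which is the second equation.

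Conversely, suppose (5) holds. Then $\sigma_i^*(A+\alpha_iB)=0$, so (6) holds. We claim that every arrow $p$ from $a$ to a point $x\in U_i$ satisfies
$$p\cdot u=\sigma_i(x)\,\rho\big(q_i(x)^{-1}p\big).\tag{7}$$
The right side does not depend on $i$, by the first equation of (5). For $p=z^t$, both sides equal $u\exp(t\xi)$. If (7) holds for $p$, then it holds for $e_i(y,x)\,p$, by (4) and (6). Subdividing a path shows that every arrow from $a$ is some $z^t$ followed by finitely many arrows $e_i(y,x)$. This proves (7).

Taking $x=a$ and $i=0$ in (7) shows that the monodromy is $\rho$. ∎

### 3.3. Conclusion

Fix $\rho$ satisfying (2).

*Uniqueness.* The equations (5) specify the transition functions, the local forms of $A$ and $B$, and the base point in terms of $\rho$. So two pointed cone-flat bundles with monodromy $\rho$ are isomorphic, by $\sigma_i(x)g\mapsto\sigma_i'(x)g$.

*Existence.* We check that the data in (5) glue. The functions $g_{ij}=\rho(c_{ij})$ satisfy $g_{ij}g_{jk}=g_{ik}$. Since $z^t$ is central, they commute with $\exp(t\xi)$. Hence
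$$\mathrm{Ad}_{g_{ij}^{-1}}\,\xi=\xi.\tag{8}$$

Fix $x\in U_i\cap U_j$. On a ball around $x$ in $U_i\cap U_j$, write $\alpha_i-\alpha_j=df$ with $f(x)=0$. For $y$ in this ball we have $e_j(y,x)=e_i(y,x)\,z^{f(y)}$. By (4), $c_{ij}(y)=c_{ij}(x)\,z^{f(y)}$, and so
$$g_{ij}(y)=g_{ij}(x)\exp\big(f(y)\,\xi\big).$$
Thus $g_{ij}$ is smooth, and its Maurer–Cartan derivative is $g_{ij}^{-1}dg_{ij}=(\alpha_i-\alpha_j)\xi$. With (8), this gives
$$-\alpha_j\xi=\mathrm{Ad}_{g_{ij}^{-1}}(-\alpha_i\xi)+g_{ij}^{-1}dg_{ij}.\tag{9}$$

The smooth cocycle $(g_{ij})$ defines a principal bundle $P$ with sections satisfying $\sigma_j=\sigma_ig_{ij}$. Equations (8) and (9) are the gluing conditions for an adjoint section $B$ with $\sigma_i^*B=\xi$ and a connection $A$ with $\sigma_i^*A=-\alpha_i\xi$. The pair is cone-flat, because
$$\sigma_i^*F_A=-d\alpha_i\,\xi=-\zeta\,\xi,\qquad \sigma_i^*(d_AB)=-\alpha_i\,[\xi,\xi]=0 .$$
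Take $u=\sigma_0(a)$. Then (5) holds, so the monodromy is $\rho$ by Lemma 3. This proves the theorem. ∎

## 4. Agreement with the formulation of Tseng and Zhou

This section matches definitions and is not used in the proof above. Assume that $\zeta$ is not identically zero.

*The objects.* The connection $A$ determines $B$. Indeed, two choices of $B$ differ by a parallel section that vanishes where $\zeta\ne0$, and hence everywhere. So classifying pairs $(A,B)$ is the same as classifying the connections $A$ that occur in them.

*The group.* Tseng and Zhou consider the group $L$ of loops at $a$, where $\gamma_0$ and $\gamma_1$ are identified when $\gamma_1^{-1}\gamma_0$ bounds a disc of area zero. Their loops are piecewise smooth, but reparametrizing loops and smoothing discs relative to the boundary changes no areas.

By (1), the map $\gamma\mapsto[\gamma,0]$ is a well-defined injective homomorphism $L\to\widehat\Gamma$. It sends the boundary of a disc of area $t$ to $z^t$.

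It is also surjective. The areas of discs bounded by loops at $a$ form a subgroup of $\mathbb R$. This subgroup contains an interval: take a small disc of nonzero area, shrink it continuously, and join each of the resulting discs to $a$ by a path. So the subgroup is $\mathbb R$. The image therefore contains every $z^t$, and hence every $[\gamma,t]=[\gamma,0]\,z^t$.

Thus $L\cong\widehat\Gamma$ as extensions of $\pi_1(M,a)$ by $\mathbb R/H$. Tseng and Zhou take their group to be $L$ when $H$ is discrete and $\pi_1(M,a)$ when $H$ is dense. In both cases it is our $\Gamma$.

*The bijection.* By definition, $\rho([\gamma,0])$ is the holonomy of $A$ around $\gamma$. This is the correspondence of [TZ3].

## 5. Comparison of the proofs

Numbers in the middle column refer to the arXiv version of [TZ3].

| Task | In [TZ3] | Here |
|---|---|---|
| Holonomy around a disc | Reduction to the holonomy bundle and the Ambrose–Singer theorem (Lemma 4.5) | Flatness over a square (Lemma 2) |
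| The connection attached to $\rho$ | A lifting rule on a bundle of path classes (Step 1) | The local forms $-\alpha_i\xi$ |
| Its curvature | Darboux coordinates and the derivative of holonomy around shrinking parallelograms (Lemma 4.2) | $d(-\alpha_i\xi)=-\zeta\xi$ |
| Bijectivity | Three separate arguments with bundle maps (Lemmas 4.3, 4.4, 4.6) | One normal form (Lemma 3) |
| Dense $H$ | A separate argument (Lemma 4.7), then the classification of flat bundles | No separate case, since the kernel of $t\mapsto\exp t\xi$ is closed |

The shorter argument also settles two technical points. It proves that the bundle and connection attached to $\rho$ are smooth, which Step 1 of [TZ3] leaves implicit. It also avoids the contractible neighbourhood of a disc used in Lemma 4.5 there, which need not exist if, for example, the disc is mapped onto $M=S^2$.

One could instead approach the theorem through general machinery. One option is Weil–Kostant prequantization of the universal cover. Another is integration of the Lie algebroid $TM\oplus\mathbb R$ defined by $\zeta$ [C, CF]. Both move the global construction into a cited theorem, and the smooth objects they need exist only when $H$ is discrete. The proof above uses no such theorem. It does not assume the global classification of flat bundles either, and recovers it as the case $\xi=0$.

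## References

[AB] M. F. Atiyah and R. Bott, *The Yang–Mills equations over Riemann surfaces*, Philos. Trans. Roy. Soc. London Ser. A **308** (1983), 523–615.

[C] M. Crainic, *Prequantization and Lie brackets*, J. Symplectic Geom. **2**, no. 4, 579–602; arXiv:math/0403269.

[CF] M. Crainic and R. L. Fernandes, *Integrability of Lie brackets*, Ann. of Math. **157** (2003), 575–620.

[DTZ] J. Delgado, L.-S. Tseng and J. Zhou, *Symplectic Yang–Mills theory*, arXiv:2609.16112.

[I] P. Iglesias-Zemmour, *Geometric quantization by paths*, Part I, arXiv:2508.11337; Part II, arXiv:2512.24627.

[K] S. Kobayashi, *La connexion des variétés fibrées I, II*, C. R. Acad. Sci. Paris **238** (1954), 318–319, 443–444.

[M] K. Morrison, *Yang–Mills connections on surfaces and representations of the path group*, Proc. Amer. Math. Soc. **112** (1991), 1101–1106.

[TZ1] L.-S. Tseng and J. Zhou, *Symplectic flatness and twisted primitive cohomology*, J. Geom. Anal. **32** (2022), article 282; arXiv:2208.12189.

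[TZ2] L.-S. Tseng and J. Zhou, *Symplectically flat connections and their functionals*, arXiv:2210.03032.

[TZ3] L.-S. Tseng and J. Zhou, *Mapping cone connections and their Yang–Mills functional*, Comm. Math. Phys. **406** (2025), article 156; arXiv:2407.01508.
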